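\documentclass[a4paper,aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\e}{\epsilon}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\vskip 10pt\noindent\underline{#1}.}

\begin{document}

\title{All--order degeneracy of fermionic Wilson loops in $\mathcal N=4$ Chern--Simons--matter theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In three--dimensional $\mathcal N=4$ Chern--Simons--matter theories on necklace quivers, each hypermultiplet supports two classically 1/2 BPS circular Wilson loops. Their expectation values were found to agree at two loops in arXiv:1510.08438 and were reported to differ at three loops in arXiv:1606.07058. We show that they agree to all orders in $1/k$, for arbitrary finite ranks. We introduce a supersymmetric point splitting in which the cohomological equivalence with the bosonic loops is an exact identity. Removing the cutoff gives a closed formula for both fermionic loops at framing zero, which equals the modulus of the Matrix Model result. All odd orders therefore vanish. As an independent check we compute the disputed three--loop color sector and find zero. The published value is reproduced if the sign of one Yukawa diagram, which is fixed by supersymmetry, is reversed.
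\end{abstract}

\maketitle

\section{Introduction}

Supersymmetric Wilson loops are among the few observables of an interacting gauge theory that can be computed at any coupling, thanks to localization \cite{Pestun,KWY}. In Chern--Simons--matter theories the method applies directly to the bosonic loops of \cite{GY}. The most supersymmetric operators also couple to fermions \cite{DT} and are reached only indirectly: classically, they differ from a sum of bosonic loops by a $Q$--exact term. Exact predictions for them depend on whether this cohomological equivalence survives quantization.

The $\mathcal N=4$ quiver theories \cite{GW,HLLLP,IK} provide a sharp test. They possess two fermionic loops, $W_{\psi_1}$ and $W_{\psi_2}$, which preserve the same supercharges and are equivalent to the same bosonic operator \cite{OWZ,CDT}. It was suggested in \cite{CDT} that quantum effects select one linear combination. Griguolo, Leoni, Mauri, Penati and Seminara \cite{GLMPS} computed both loops at second order and found them equal, in agreement with the matrix model once a framing phase is removed.

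The highest order reached so far is that of \cite{threeloop}. There it is shown that the $L$--loop terms of the two operators differ by $(-1)^L$, and the three--loop term involving three different ranks is reported to be
\begin{equation}\label{reported}
\vev{W_{\psi_1}}^{(3)}=-\vev{W_{\psi_2}}^{(3)}=\frac{5}{8\pi k^3}\,\frac{N_0N_1^2N_2+N_1N_2^2N_3}{N_1+N_2}\,.
\end{equation}
The conclusion drawn was that only the average of the two loops is BPS. This is hard to reconcile with \cite{Lietti}, where each loop is obtained by Higgsing and is given its own membrane dual. In ABJ(M) theory the cohomological equivalence has since been verified directly at framing one, through two loops \cite{framing1,framing2}. An all--order version was conjectured in \cite{Mauri}.

In this paper we show that, to all orders in $1/k$ and for any finite ranks,
\begin{equation}\label{main}
\vev{W_{\psi_1}}_0=\vev{W_{\psi_2}}_0=\frac{\sqrt{g_1^2+g_2^2+2g_1g_2\cos 2\pi s}}{N_1+N_2}
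=\frac{\big|N_1\vev{W^{(1)}}_1+N_2\vev{W^{(2)}}_1\big|}{N_1+N_2}\,.
\end{equation}
The subscripts denote the framing, $W^{(A)}$ are the bosonic loops, $g_A=N_A\vev{W^{(A)}}_0$, and $\frac12-s$ is the exact dimension of a bifundamental scalar joining the two bosonic lines. By the quantum $W_{\psi_i}$ we mean the scale--invariant completion of the classical operator that keeps its $U(1)$ symmetries and the supercharges it shares with the bosonic loops. We show that this completion exists and is unique, so any 1/2 BPS quantization coincides with it. Equation \eqref{main} contradicts \eqref{reported}, and for this reason we also compute that color sector explicitly.

The paper is organized as follows. Section \ref{sec2} describes the loops and states the properties of perturbation theory on which we rely. Section \ref{sec3} contains the three--loop computation, which is not used afterwards. In Section \ref{sec4} we prove the cohomological equivalence at finite cutoff, and in Section \ref{sec5} we remove the cutoff. Section \ref{sec6} makes contact with the matrix model. In Section \ref{sec7} we discuss what does distinguish the two operators and what remains open.

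\section{BPS Wilson loops and line--changing operators}\label{sec2}

We use the conventions of \cite{GLMPS}. The gauge group is $U(N_0)\times\cdots\times U(N_{2r-1})$ with alternating levels $\mp k$, and the Chern--Simons action is normalized with $k/2$ in place of $k/4\pi$. Nodes 1 and 2 are joined by a hypermultiplet $(q^I,\psi_{\hat I})$, where $I$ and $\hat I$ are doublet indices of the R--symmetry $SU(2)_L\times SU(2)_R$. They are joined to nodes 0 and 3 by twisted hypermultiplets with scalars $q_{(0)}^{\hat I}$ and $q_{(2)}^{\hat I}$. The free scalar propagator is $1/4\pi|x|$. The contour is the unit circle, path ordering puts larger $\tau$ on the left, and $d=2\sin\frac\tau2$ is the chord of an arc of length $\tau$.

\head{Bosonic 1/4 BPS loops} These are $W^{(A)}=\frac1{N_A}\Tr\,P\exp(-i\oint d\tau\,\mathcal L^{(A)})$, with
\begin{align}
\mathcal L^{(1)}&=\dot x^\mu A_{(1)\mu}-\frac ik\left(\bar q_{(0)}\sigma_3\,q_{(0)}+q^1\bar q_1-q^2\bar q_2\right),\nonumber\\
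\mathcal L^{(2)}&=\dot x^\mu A_{(2)\mu}-\frac ik\left(q_{(2)}\sigma_3\,\bar q_{(2)}+\bar q_1q^1-\bar q_2q^2\right).\label{bos}
\end{align}
An arc carrying $\mathcal L^{(A)}$ will be called an arc of type $A$. Both loops preserve the same $su(1,1|1)$. Its supercharges $Q_\xi,\bar Q_\xi$ are labelled by a function on the contour, with $\xi=1,\tau$ on the straight line and $\xi=e^{\pm i\tau/2}$ on the circle. We write $Q,\bar Q$ for the two with $\xi=1$.

\head{Fermionic 1/2 BPS loops} These are $W_{\psi_i}=\frac1{N_1+N_2}\Tr\,P\exp(-i\oint d\tau\,\mathcal L^{\psi_i})$. The superconnections of \cite{CDT,GLMPS} can be written as deformations of \eqref{bos} \cite{CDT,Mauri,roadmap},
\begin{equation}\label{fer}
-i\mathcal L^{\psi_i}=-i\begin{pmatrix}\mathcal L^{(1)}&0\\0&\mathcal L^{(2)}\end{pmatrix}
+\begin{pmatrix}-h\,O\bar O&\sqrt h\,\Lambda\\ \sqrt h\,\bar\Lambda&-h\,\bar OO\end{pmatrix},
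\qquad
\begin{array}{llll}\psi_1:&O=q^2,&\bar O=\bar q_2,&h=2/k,\\[2pt] \psi_2:&O=q^1,&\bar O=\bar q_1,&h=-2/k.\end{array}
\end{equation}
Here $\Lambda,\bar\Lambda$ are the components of $\psi_{\hat\imath},\bar\psi^{\hat\imath}$ selected by the spinor couplings of \cite{GLMPS}. Like those spinors, they are antiperiodic on the circle. They are the superpartners of $O,\bar O$:
\begin{equation}\label{susy}
Q_\xi O=\xi\Lambda,\qquad Q_\xi\Lambda=0,\qquad Q_\xi\bar O=0,\qquad Q_\xi\bar\Lambda=-\xi\,\partial_\tau\bar O-2\Delta\,\dot\xi\,\bar O\,,
\end{equation}
with $\Delta=\frac12$ classically. The action of $\bar Q_\xi$ follows by exchanging barred and unbarred fields. The derivative of an insertion includes the motion of the ends of the adjacent arcs, so it is covariant with respect to \eqref{bos}. In passing from $\psi_1$ to $\psi_2$ we interchange the names $Q$ and $\bar Q$.

\head{Quantum framework} All statements below are order by order in $1/k$. We take for granted two standard properties.
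\begin{itemize}
\item[(i)] The bulk theory is superconformal and the bosonic straight lines preserve $su(1,1|1)$ at the quantum level \cite{GY,GW,HLLLP}.
\item[(ii)] Renormalization is local. Up to terms that vanish with the cutoff, a change of regularization is equivalent to adding to the connection local terms allowed by power counting and symmetry, and to renormalizing the insertions.
\end{itemize}
Nothing is assumed about the quantum supersymmetry of the fermionic loops.

We denote by $\vev{X_1(\tau_1)\cdots X_{2n}(\tau_{2n})}$, with $\tau_1>\dots>\tau_{2n}>\tau_1-2\pi$, the unnormalized expectation value of the trace of renormalized insertions joined by bosonic arcs of alternating type. We work at framing zero, with the framing vector normal to the plane of the circle. These correlators are conformal images of straight--line correlators, so by (i) they obey the Ward identities of all the $Q_\xi$. With no insertions we get $g_1$ or $g_2$.

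\head{Line--changing operators} The relation $\bar QO=0$ cannot be corrected. Indeed $\bar QO$ has classical dimension one and joins nodes 1 and 2, so it could only be a fermion, but it has $SU(2)_L$ weight $\pm1$ and no fermion does. The special supercharges also annihilate $O$, since no operator of lower dimension joins the two nodes. Hence $O$ is a chiral primary, and \eqref{susy} holds exactly with $\Delta$ equal to its scaling dimension,
\begin{equation}
\Delta=\tfrac12-s\,.
\end{equation}

The dimension of a chiral primary equals its charge under the $U(1)$ in $su(1,1|1)$, and charges add. The fields $q^2$ and $\bar q_1$ are annihilated by the same supercharge. Their product is an ordinary operator on a line of type 1, whose transverse spin and R--charges are quantized, so its charge stays equal to one. Therefore $\Delta(q^2)+\Delta(\bar q_1)=1$. Since $\bar q_1$ and $q^1$ have the same dimension,
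\begin{equation}\label{opposite}
s_{\psi_2}=-s_{\psi_1}
\end{equation}
exactly.

At one loop, contracting $q^2$ with the bilinear on an adjacent arc of type $A$ multiplies it by $1+\frac{N_A}{4\pi k}\int\frac{d\tau}{\tau}$. Gluon exchange with the line acts as an angular derivative around it and does not contribute. Thus
\begin{equation}\label{sone}
s_{\psi_1}=\frac{N_1+N_2}{4\pi k}+O(k^{-2})\,.
\end{equation}
The analogous anomalous dimensions for operators at the end of a line were studied in \cite{GSZ}.

\section{Three--loop evaluation}\label{sec3}

We compute the three--loop terms that depend on $N_0$, using dimensional reduction in $3-2\e$ dimensions. Those depending on $N_3$ follow by reflecting the quiver.

A closed loop of the twisted hypermultiplet costs at least $1/k^2$. It generates propagators for $A\equiv A_{(1)}$ and for $\sigma\equiv\frac1k\bar q_{(0)}\sigma_3q_{(0)}$. Including the color factor $N_1$ and dropping a gauge term, they are \cite{GLMPS}
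\begin{equation}\label{eff}
\vev{\sigma(x)\sigma(0)}=\frac{\kappa}{|x|^{2-4\e}}\,,\qquad
\vev{A_\mu(x)A_\nu(0)}=\frac{\kappa\,\delta_{\mu\nu}}{|x|^{2-4\e}}\,,\qquad
\kappa=\frac{N_0N_1}{8\pi^2k^2}+O(\e)\,.
\end{equation}
An arc of type 1 couples to these fields through $P\exp[-\int d\tau\,(iA_\tau+\sigma)]$.

Diagrams with no fermions on the contour vanish. Those with an even number of scalar bilinears contain an odd number of Levi--Civita tensors and vanish on a planar contour. The others contain either an odd number of $\sigma_3$ matrices or a single $q\bar q$ insertion. The latter gives a tadpole or the vanishing mixed correlator of $q\bar q$ with the gauge current.

We are left with the order--$\kappa$ correction to the exchange of one fermion. Writing $\vev{\Lambda(\tau)\bar\Lambda(0)}=\frac{N_1N_2}{4\pi}[d^{-2}+C(\tau)]$, where $\tau$ is the length of the arc of type 2, we need
\begin{equation}\label{Idef}
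\vev{W_{\psi_i}}^{(3)}\Big|_{N_0}=\frac{N_1N_2}{N_1+N_2}\,\frac{h}{4\pi}\,\mathcal I\,,\qquad \mathcal I=2\pi\int_0^{2\pi}d\tau\,C(\tau)\,.
\end{equation}

\head{The Yukawa sign} The fermion $\psi$ in \eqref{fer} has Dirac operator $\gamma^\mu D_\mu+m\sigma$, with $D=\partial+iA$ and $m=\pm1$ according to its $SU(2)_R$ index. The component $\Lambda$ has a definite eigenvalue $\chi=\pm1$ of $\gamma^\tau=\dot x_\mu\gamma^\mu$. Only the product
\begin{equation}
\eta=m\chi
\end{equation}
matters. It multiplies exactly one diagram, in which a $\sigma$ insertion on the contour is joined to the fermion propagator by the Yukawa vertex.

Supersymmetry fixes $\eta$ independently of conventions. For constant $\sigma$ the variation of $\psi$ must solve the Dirac equation when $(D^2-\sigma^2)q=0$, so it is proportional to $(\gamma^\mu D_\mu-m\sigma)q$. Its component along $\Lambda$ is proportional to $(D_\tau-\eta\sigma)q$. By \eqref{susy} this must be the covariant derivative on the line, $(D_\tau+\sigma)q$, as one also sees in eqs.\ (2.13)--(2.15) of \cite{CDT}. Hence
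\begin{equation}\label{eta}
\eta=-1
\end{equation}
for both loops. We keep $\eta$ explicit in order to compare with \eqref{reported}.

We first find the order--$\kappa$ anomalous dimension $\gamma$ of $\Lambda$. This can be done on a straight line, where the $A$ and $\sigma$ exchanges between two points of the line cancel. Below, $L$ is the logarithm of the ratio of the ultraviolet and infrared momentum scales.

\head{Fermion self--energy} The Fourier transform of $\kappa/x^2$ is $2\pi^2\kappa/|l|$, so $\sigma$ exchange gives the insertion
\begin{equation}
\int\frac{d^3l}{(2\pi)^3}\,\frac{-i\gamma\cdot(p+l)}{(p+l)^2}\,\frac{2\pi^2\kappa}{|l|}\simeq-i\gamma\cdot p\;\frac{\kappa L}{3}\,.
\end{equation}
It multiplies the propagator by $1-\kappa L/3$ and contributes $\kappa/6$ to $\gamma$. Gluon exchange gives the same amount, because $-\gamma^\mu\gamma^\nu\gamma_\mu=\gamma^\nu$.

To count the other diagrams we use $\mathcal N=2$ notation. Let $(Z,\psi)$, $(\tilde Z,\tilde\psi)$ be the chiral multiplets of the hypermultiplet, and $(X,\psi_X)$, $(Y,\psi_Y)$ those of the twisted one. Up to phases, the relevant quartic vertices are \cite{GY,IK}
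\begin{equation}
\frac1k\Tr\,\bar\psi\,(X\bar X-\bar YY)\,\psi+\frac2k\Tr\Big[\tilde\psi XY\psi+\tilde Z(\psi_XY+X\psi_Y)\psi+\bar Z(X\bar\psi_X-\bar\psi_YY)\psi\Big].
\end{equation}
Each monomial, contracted with its conjugate, gives the same sunset integral times the squared modulus of its coefficient. These add up to $(2+5\cdot4)/k^2$, of which $2/k^2$ is the $\sigma$ exchange. The quartic vertices thus give eleven times $\kappa/6$. Adding the gluon,
\begin{equation}
\gamma_{\rm self}=2\kappa\,.
\end{equation}

\head{Vertex diagrams} Place $\psi$ at the origin and let the arc of type 1 extend along the unit vector $e$. With $S(x)=\gamma\cdot x/4\pi|x|^3$, the exchange of $A$ and $\sigma$ between the line and the fermion gives
\begin{equation}
\delta\psi(0)=\int d^3y\;S(-y)\,(m-\gamma^\tau)\,\psi(y)\int_0^\infty\frac{\kappa\,dt}{(y-te)^2}\,.
\end{equation}
The $t$ integral equals $\kappa(\pi-\vartheta)/(|y|\sin\vartheta)$, where $\vartheta$ is the angle between $y$ and $e$. The divergent part is
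\begin{equation}
\delta\psi(0)\simeq(1-m\gamma^\tau)\,\psi(0)\;\frac{\kappa L}{2}\int_0^\pi d\vartheta\,(\pi-\vartheta)\cos\vartheta=(1-m\gamma^\tau)\,\kappa L\,\psi(0)\,.
\end{equation}
Hence $\gamma_{\rm vertex}=-(1-\eta)\kappa$, and
\begin{equation}\label{gamma}
\gamma=(1+\eta)\,\kappa\,.
\end{equation}

\head{Contour integration} By conformal invariance of the bosonic loop, the renormalized correlator at separated points is proportional to $d^{-2-2\gamma}$. The bare correction is then
\begin{equation}\label{Cform}
C(\tau)=\Big(-\frac{\gamma}{2\e}+{\rm const}\Big)\,d^{-2+6\e}+\rho_\e(\tau)\,,
\end{equation}
where $\rho_\e(\tau)\to0$ as $\e\to0$ at fixed $\tau$. We use
\begin{equation}\label{J}
J(\alpha)=\int_0^{2\pi}d\tau\,d^{-2+\alpha}=\frac{2\pi\,\Gamma(\alpha-1)}{\Gamma(\alpha/2)^2}=-\frac{\pi\alpha}{2}+O(\alpha^2)\,.
\end{equation}
The first term of \eqref{Cform} contributes $3\pi^2\gamma$ to $\mathcal I$, and the constant drops out.

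The remainder $\rho_\e$ can contribute only through a pole of the analytically continued integral, that is through terms of order $1/\tau$ or $1/(2\pi-\tau)$. These are read from the operator product of the two fermions. The identity contributes no such term, since a correction linear in the curvature vector is not invariant under rotations about the contour. We therefore need a dimension--one operator with a one--point function of order $\kappa$. This requires the long arc to be of type 1. Since $A_\tau$ drops out by gauge invariance, the only candidate is $\sigma$.

In a constant $\sigma$ background the propagator is $S(x)+m\sigma/4\pi|x|+\dots$, which multiplies the exchange by $1+\eta\sigma\tau$. The missing piece of the type 1 line multiplies it by $1+\sigma\tau$. The one--point function on the circle is $-\kappa J(4\e)\simeq2\pi\kappa\e$. Thus
\begin{equation}\label{soft}
\rho_\e(\tau)\supset2\pi\kappa\e\,\big(1+\eta+O(\e)\big)\,\tau^{-1+2\e}\,,
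\end{equation}
which contributes $2\pi^2(1+\eta)\kappa$ to $\mathcal I$.

Summing, $\mathcal I=5\pi^2(1+\eta)\kappa$. We insert this in \eqref{Idef} and add the reflected term:
\begin{equation}\label{three}
\vev{W_{\psi_1}}^{(3)}\Big|_{N_0,N_3}=-\vev{W_{\psi_2}}^{(3)}\Big|_{N_0,N_3}
=(1+\eta)\,\frac{5}{16\pi k^3}\,\frac{N_0N_1^2N_2+N_1N_2^2N_3}{N_1+N_2}\,.
\end{equation}
For the supersymmetric value \eqref{eta} this vanishes.

For $\eta=+1$ it is exactly \eqref{reported}. We have not retraced the computation of \cite{threeloop} diagram by diagram, but this agreement points to the sign of the Yukawa diagram as the source of the discrepancy. Note that $\eta=+1$ does not describe a conformal loop: by \eqref{gamma} the fermion coupling would run, and the $\sigma/\tau$ term in the operator product would make the coupling to $\sigma$ run as well.

\section{Cohomological equivalence at all orders}\label{sec4}

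The classical proof of the equivalence integrates by parts along the contour and multiplies fields at coincident points. We now regularize the loop so that no two insertions ever meet. The device is the supersymmetric step function familiar from boundary superfields in open string theory \cite{AT,KL}, here displaced by a finite distance.

\head{Regularized loop} Fix a small length $a$, and let $h$ and $\nu$ be free parameters. We define $Z_a(h,\nu)$ as the sum and integral over configurations of points on the circle, alternately unbarred and barred, with consecutive points at least a distance $a$ apart. The points are joined by bosonic arcs, and the following rules apply.
\begin{itemize}
\item A point can be single. It then carries $\sqrt h\,\Lambda$ or $\sqrt h\,\bar\Lambda$.
\item Otherwise it is paired with one neighbor, at distance exactly $a$. The pair carries $-h\,e^{i\nu a/2}\,O\bar O$ or $-h\,e^{-i\nu a/2}\,\bar OO$, according to the order of its points.
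\item The configuration is weighted by $e^{-i\nu s\ell}$, where $\ell$ is the total length of the arcs of type 2.
\end{itemize}
For $\nu=0$ this is the expansion of the trace of \eqref{fer} with all points split. Every term is finite, since only correlators at separated points appear. We write
\begin{equation}
Z_a(h,\nu)=g_1+e^{-2\pi i\nu s}g_2+\sum_{n\ge1}h^n\,z_n\,,
\end{equation}
and we show that every $z_n$ vanishes when $\nu=\pm1$.

\head{Superspace form} Let $\nu=\pm1$ and $\xi=e^{-i\nu\tau/2}$. Attach a Grassmann variable $\theta$ to each point and define
\begin{equation}
\Phi=\xi^{-2\Delta}\big(O+\theta\,\xi\,\Lambda\big)\,,\qquad \bar\Phi=\xi^{2\Delta}\big(\bar O+\theta\,\xi^{-1}\bar\Lambda\big)\,.
\end{equation}
Let $\Theta$ be the step function, and set $\tau_{2n+1}=\tau_1-2\pi$ and $\theta_{2n+1}=\theta_1$. We define
\begin{equation}
F_n=\vev{\Phi_1\bar\Phi_2\cdots\Phi_{2n-1}\bar\Phi_{2n}}\prod_{j=1}^{2n}\Theta(u_j-a)\,,\qquad u_j=\tau_j-\tau_{j+1}+\theta_j\theta_{j+1}\,.
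\end{equation}
Then
\begin{equation}\label{zn}
z_n=\frac{(-1)^n}{n}\int_0^{2\pi}d\tau_1\int d\tau_2\cdots d\tau_{2n}\;F_n\Big|_{\theta_1\theta_2\cdots\theta_{2n}}\,,
\end{equation}
where the bar extracts the coefficient of the indicated monomial. The factor $1/n$ accounts for the choice of the first unbarred point.

To verify \eqref{zn}, expand
\[
\Theta(u_j-a)=\Theta(\tau_j-\tau_{j+1}-a)+\theta_j\theta_{j+1}\,\delta(\tau_j-\tau_{j+1}-a)\,.
\]
Each $\theta_j$ is supplied either by a superfield, giving a single point, or by a delta function, giving a pair. If there are $2p$ single points, moving their $\theta$'s to the left of the fermions gives $(-1)^p$. Together with $(-1)^n$ this is one minus sign per pair.

Next we use $2\Delta=1-2s$. The powers $\xi^{\pm2s}$ combine into $e^{-i\nu s\ell}$, with $\ell=\sum_j(\tau_{2j-1}-\tau_{2j})$. The remaining powers of $\xi$ cancel on single points and give $e^{\pm i\nu a/2}$ on pairs. The pair formed by the points $2n$ and $1$ has two further signs, one from reordering $\theta_{2n}\theta_1$ and one from $\xi(\tau-2\pi)=-\xi(\tau)$, and they cancel. We have recovered the three rules.

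\head{Ward identity} Equation \eqref{susy} reads $Q_\xi\Phi=\partial_\theta\Phi$ and $Q_\xi\bar\Phi=\theta\,\partial_\tau\bar\Phi$. The correlator in $F_n$ is therefore annihilated by
\begin{equation}
\mathcal Q=\sum_{j\ \rm odd}\frac{\partial}{\partial\theta_j}+\sum_{j\ \rm even}\theta_j\frac{\partial}{\partial\tau_j}\,.
\end{equation}
So is every $u_j$: for odd $j$ we get $\mathcal Qu_j=-\theta_{j+1}+\theta_{j+1}$, and for even $j$ we get $\mathcal Qu_j=\theta_j-\theta_j$. Hence $\mathcal QF_n=0$. Since $\mathcal Q\theta_1=1$,
\begin{equation}
F_n=\mathcal Q\,(\theta_1F_n)\,.
\end{equation}
The $\theta$ derivatives on the right have no top component. The other terms are derivatives with respect to $\tau_2,\tau_4,\dots,\tau_{2n}$. At fixed $\tau_1$ they act on a distribution of compact support, on which all points are separated and the correlator is smooth. They integrate to zero, so $z_n=0$. We obtain
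\begin{equation}\label{exact}
Z_a(h,\nu)=g_1+e^{-2\pi i\nu s}\,g_2\qquad\text{for }\nu=\pm1\text{ and any }h,\,a\,.
\end{equation}

As an illustration take $n=1$. Up to a common factor, $\vev{O\bar O}=d^{-2\Delta}$ and $\vev{\Lambda\bar\Lambda}=2\Delta\,d^{-2\Delta-1}$. With $f(\tau)=e^{i\nu\Delta\tau}d^{-2\Delta}$, the fermion exchange gives $-\int_a^{2\pi-a}f'\,d\tau$. The two pairs give $-f(a)$ and $f(2\pi-a)$, and the sum is zero.

The vanishing of each power of $h$ separately is, for these two--node loops, the strong form of the equivalence conjectured in \cite{Mauri}.

\section{Expectation values at framing zero}\label{sec5}

The framing--zero loop corresponds to $\nu=0$, whereas \eqref{exact} holds for $\nu=\pm1$. We relate them in the limit $a\to0$. From now on $O$ is renormalized at the scale $a$, so that $h$ is dimensionless, and we count $h$ as being of order $1/k$. We denote by $P_A$ the projector on block $A$.

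\head{Supersymmetric counterterms} Consider first the straight line with $\nu=0$. The construction of Section \ref{sec4} with $\xi=1$ shows that the regularized line is invariant under $Q$. It is also invariant under $\bar Q$, because the $u_j$ are still annihilated when odd and even are exchanged in $\mathcal Q$. By (ii), as $a\to0$ it becomes a renormalized line with local couplings and the same symmetries. Power counting allows three kinds of terms.

The first kind is off--diagonal. The $U(1)$ symmetries, namely transverse rotations and the Cartan subgroup of $SU(2)_L\times SU(2)_R$, allow only $\Lambda$ and $\bar\Lambda$. Their coefficients enter the trace only through their product, which is the renormalized $h$.

The second kind is a constant $m_1P_1+m_2P_2$. Integrating by parts the variation of $\bar\Lambda$ produces a term $(m_1-m_2)\sqrt h\,\bar O$. Nothing else in the variation has this dimension, so $m_1=m_2$. A common constant is a perimeter term, which is dropped by definition. In our regularization it would be proportional to $1/a$, and \eqref{exact} shows that it does not arise.

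The third kind consists of scalar bilinears on the diagonal, including traces times $P_A$. These are determined by $h$. Suppose that two supersymmetric lines with the same renormalized $h$ first differ at some order by $\int d\tau\,B$, with $B$ a scalar bilinear. Then the free--field variations $QB$ and $\bar QB$ are total derivatives. They contain no derivatives, so they vanish. Now $Q$ maps half of the scalars to linearly independent fermions and annihilates their conjugates, while $\bar Q$ does the opposite. Thus $B$ depends on neither half, and $B=0$.

The supersymmetric lines therefore form a one--parameter family, and a change of $a$ can be compensated by a change of $h$ alone.

\head{Fixed point} At lowest order, a short arc of type 2 and length $\ell$ occurs inside an arc of type 1 with weight $hN_2\,d\ell/4\pi\ell^2$ per unit length. If the outer arc has length $t$, the available length is $t-\ell$. The linear divergence is cancelled by the pairs, leaving a factor $1-\frac{hN_2}{4\pi}\log\frac ta$. The same holds with $1\leftrightarrow2$. There is one arc of each type for each power of $h$, so
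\begin{equation}\label{beta}
\beta(h)=-a\frac{dh}{da}=h\left[-2s+\frac{N_1+N_2}{4\pi}\,h+O(h^2,h/k)\right].
\end{equation}
With \eqref{sone}, this agrees with the one--loop beta function found for ABJ(M) in \cite{interpolating}.

The bracket has a simple zero at leading order, so it has a unique zero as a power series in $1/k$. By \eqref{opposite} and \eqref{sone},
\begin{equation}
h_*=\pm\frac2k+O(k^{-2})
\end{equation}
for $\psi_1$ and $\psi_2$ respectively, matching the classical values in \eqref{fer}. This proves the existence and uniqueness claimed in the Introduction.

Placing the line on the circle requires no new counterterm. The circle correlators follow from those on the line by the map $t=2\tan\frac\tau2$, whose short--distance expansion contains only even powers of the curvature. No term linear in the curvature can then be generated, and higher powers are suppressed by $a$. Hence
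\begin{equation}
Z_*\equiv\lim_{a\to0}Z_a(h_*,0)=(N_1+N_2)\,\vev{W_{\psi_i}}_0\,.
\end{equation}

We also need the operators of classical dimension zero, which are spanned by $P_1$ and $P_2$. A given point is covered by a short arc of the other type with weight $\frac{hN_A}{4\pi}\int\frac{d\ell}{\ell}$, where $A$ is the type of the short arc. So $P_1\to P_1-\frac{hL}{4\pi}(N_2P_1-N_1P_2)$, while $P_1+P_2$ is unchanged. The two eigenvalues of this mixing are distinct, so it can be diagonalized to all orders. The scaling operators are the identity and an operator $T$ of dimension $\gamma_T$, with
\begin{equation}\label{T}
T=N_2P_1-N_1P_2+O(k^{-1})\,,\qquad \gamma_T=\frac{N_1+N_2}{4\pi}\,h_*+O(k^{-2})\neq0\,.
\end{equation}
This is the counterpart of the constant primary operator of \cite{constant}.

\head{Dependence on $\nu$} The parameter $\nu$ has the dimension of a mass, and it enters the rules of Section \ref{sec4} locally and analytically. A term of order $\nu^p$ multiplying an operator of classical dimension $\delta$ comes with $a^{p+\delta-1}$, up to logarithms. For $p\ge1$ only $p=1$, $\delta=0$ survives as $a\to0$.

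At $h=h_*$ the marginal couplings do not run, and the logarithms are fixed by scaling. Switching on $\nu$ is therefore equivalent to adding $i\nu\,(b+b_T\,a^{\gamma_T}T)$ to the exponent of the renormalized loop, where $b$ and $b_T$ are series of order $1/k$, independent of $a$ and $\nu$. Up to terms that vanish with $a$,
\begin{equation}\label{nudep}
Z_a(h_*,\nu)=Z_*\;e^{2\pi i\nu b}\;G\big(i\nu\,b_T\,a^{\gamma_T}\big)\,.
\end{equation}
Here $G(y)$ is the normalized expectation value of $P\exp(y\oint d\tau\,T)$ on the fermionic loop. At zeroth order in $1/k$,
\begin{equation}\label{Gzero}
G(y)=\frac{N_1e^{2\pi N_2y}+N_2e^{-2\pi N_1y}}{N_1+N_2}\,,\qquad G''(0)=4\pi^2N_1N_2\neq0\,.
\end{equation}

For $\nu=1$ the left side of \eqref{nudep} is independent of $a$, by \eqref{exact}. Differentiating with respect to $\log a$ gives $\gamma_T\,y\,G'(y)=0$ at $y=ib_Ta^{\gamma_T}$. A product of non--zero formal series is non--zero. If $b_T\ne0$ we would thus have $G'(y)=0$, and a second derivative would give $G''(y)=0$. This contradicts \eqref{Gzero}, because $y$ is of order $1/k$. Hence $b_T=0$ to all orders.

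This can be checked at first order. The self--contraction of a pair, multiplied by its phase, adds $-i\nu hN_2/8\pi$ to block 1 and $i\nu hN_1/8\pi$ to block 2. Block 2 also receives $-i\nu s$. The two shifts are equal precisely when $s=h(N_1+N_2)/8\pi$, which is the zero of \eqref{beta}.

Equations \eqref{exact} and \eqref{nudep} now give
\begin{equation}\label{pm}
e^{\pm2\pi ib}\,Z_*=g_1+e^{\mp2\pi is}g_2\,.
\end{equation}
Multiplying the two relations eliminates $b$:
\begin{equation}\label{cosines}
(N_1+N_2)^2\,\vev{W_{\psi_i}}_0^2=g_1^2+g_2^2+2g_1g_2\cos2\pi s_{\psi_i}\,.
\end{equation}
The right side is even in $s$, and both expectation values start with $1$. By \eqref{opposite},
\begin{equation}
\vev{W_{\psi_1}}_0=\vev{W_{\psi_2}}_0
\end{equation}
to all orders. This establishes the first two equalities in \eqref{main}, without using localization.

\section{Comparison with the Matrix Model}\label{sec6}

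Localization computes the bosonic loops at framing one \cite{KWY}. One has $\vev{W^{(A)}}_1=\vev{\frac1{N_A}\sum_ie^{2\lambda_{Ai}}}$ in the matrix model \cite{GLMPS}
\begin{equation}\label{MM}
\mathcal Z=\int\prod_{B,i}d\lambda_{Bi}\,e^{2ik(-1)^{B+1}\lambda_{Bi}^2}\prod_{B=0}^{2r-1}\frac{\prod_{i<j}\sinh^2(\lambda_{Bi}-\lambda_{Bj})}{\prod_{i,j}\cosh(\lambda_{Bi}-\lambda_{B+1,j})}\,.
\end{equation}
The result differs from the real framing--zero value by a phase, $\vev{W^{(A)}}_1=e^{i\varphi_A}\vev{W^{(A)}}_0$, and $\varphi_A$ receives corrections from matter beyond one loop \cite{framingmatter,threeloop}. We now express $s$ in terms of these phases.

The scheme used for localization preserves one supercharge $Q_\xi$, with $\xi=e^{-i\nu\tau/2}$ and $\nu=1$ or $-1$ according to the orientation. It acts on the elementary fields by the classical rules, that is by \eqref{susy} with $\Delta=\frac12$. By (ii) and invariance along the circle, this scheme differs from framing zero by the normalization of the insertions and by a constant term on each bosonic line. The constant must be $i\varphi_A/2\pi$ per unit length, to reproduce the closed loops. Two--point functions are therefore multiplied by
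\begin{equation}\label{phase}
e^{i\varphi_1}\,e^{-i(\varphi_1-\varphi_2)(\tau_1-\tau_2)/2\pi}\,.
\end{equation}

The Ward identity obtained from $\vev{O(\tau_1)\bar\Lambda(\tau_2)}$ is
\begin{equation}
\xi(\tau_1)\,\vev{\Lambda(\tau_1)\bar\Lambda(\tau_2)}=\xi(\tau_2)\,\big(\partial_{\tau_2}-i\nu\Delta\big)\,\vev{O(\tau_1)\bar O(\tau_2)}\,.
\end{equation}
It holds with $\Delta=\frac12-s$ for the framing--zero correlators, and with $\Delta=\frac12$ after they are multiplied by \eqref{phase}. The two statements are compatible only if
\begin{equation}\label{sphi}
2\pi\nu s=\varphi_1-\varphi_2\,.
\end{equation}
The one--loop phases $\varphi_1=N_1/2k$ and $\varphi_2=-N_2/2k$ of \cite{GLMPS} agree with \eqref{sone}. A similar link between anomalous dimension and framing, for endpoint operators in the planar limit, was found in \cite{GSZ}.

Substituting \eqref{sphi} in \eqref{cosines}, the right side becomes $|e^{i\varphi_1}g_1+e^{i\varphi_2}g_2|^2$. This is the last equality in \eqref{main}. The integral \eqref{MM} is complex conjugated by $k\to-k$, so the modulus is even in $k$. All odd orders of $\vev{W_{\psi_i}}_0$ vanish, in every color sector.

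Expanding \eqref{cosines} with \eqref{sone} we find
\begin{equation}
\vev{W_{\psi_i}}_0=\frac{g_1+g_2}{N_1+N_2}-\frac{N_1N_2}{8k^2}+O(k^{-4})\,.
\end{equation}
The coefficient $-\frac18$ is the sum $\frac38-\frac12$ of the two non--vanishing fermionic diagrams of \cite{GLMPS}. Inserting the two--loop bosonic loops of that paper gives
\begin{equation}
\vev{W_{\psi_i}}_0=1-\frac1{24k^2}\left[N_1^2+N_2^2-N_1N_2-1-3\,\frac{N_0N_1^2+N_3N_2^2}{N_1+N_2}\right]+O(k^{-4})\,.
\end{equation}
This is their result, now with no correction at order $k^{-3}$, in agreement with Section \ref{sec3}.

The three--loop statement does not depend on having chosen the supersymmetric counterterms. The one--loop term vanishes for all values of the couplings. The renormalized two--loop term is independent of the scalar couplings, because $J(0)=0$. It depends on $h$ through $\frac{N_1N_2}{8k^2}(\frac{kh}{2}\mp1)^2$, as follows from eq.\ (3.6) of \cite{framing2} at framing zero, whose $h$--dependent diagrams are the same as here. This is stationary at the classical value. Shifting the couplings by $O(k^{-2})$ therefore leaves the renormalized three--loop term unchanged, and it vanishes in minimal subtraction too.

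\section{Discussion and perspectives}\label{sec7}

We have shown that the two--loop degeneracy found in \cite{GLMPS} persists to all orders. Each fermionic loop separately reproduces the matrix model, and no linear combination is needed. The derivation in Sections \ref{sec4}--\ref{sec6} also covers ABJ(M) theory ($r=1$) and linear quivers with alternating levels, obtained by setting a rank other than $N_1,N_2$ to zero.

It also explains why the classical equivalence seems to fail at framing zero, an effect called the cohomological anomaly in \cite{framing1}. The supersymmetry variation on the circle contains the exact dimension $\Delta$ in place of $\frac12$, and this produces the relative phase $e^{\mp2\pi is}$ in \eqref{pm}. The structure is the same as for bound states of BPS D--branes, where complex central charges add and their relative phase fixes the dimension of the boundary--changing tachyon \cite{DFR,Douglas}.

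Equal expectation values do not make the two loops the same defect. By \eqref{T} the operator $T$ has dimension $\pm(N_1+N_2)/2\pi k$ at leading order, with opposite signs on $W_{\psi_1}$ and $W_{\psi_2}$. For $k>0$ the second loop supports an operator of negative dimension and cannot be reflection positive, as was found for its ABJM counterpart in \cite{flows}. The two operators are thus distinguished by their spectra.

Our results have two limits. They are perturbative, and say nothing about corrections that are non--perturbative in $1/k$. Moreover, we have controlled only the supercharges shared with the bosonic loops, which are the ones used in the cohomological equivalence. Any 1/2 BPS quantization must coincide with the operators constructed here, but we have not proved that the remaining supercharges are free of anomalies at every order. The Higgsing construction of \cite{Lietti} suggests that they are.

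\end{document}
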